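\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SY}{\mathcal{SY}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Sdg}{\mathbf{S}_{\dg}}
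\newcommand{\Ho}{\mathrm{Ho}(B_\infty)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Barr}{Bar}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Singular Hochschild Cochains and Keller's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Keller's conjecture on singular Hochschild cohomology for every algebra $A$ which is projective over its commutative ground ring. The comparison map from $\HH^*_{\sg}(A,A)$ to the Hochschild cohomology of the dg singularity category lifts to the $B_\infty$-level, and the lift is invertible when the bounded dg derived category is smooth. Over a field, and with no hypothesis on $A$, we identify singular Hochschild cochains with the bounded Hochschild cochains of a filtered model of the dg singularity category. We also answer a question of Keller by showing that $\HH^*_{\sg}(A,A)$ need not be the Hochschild cohomology of any dg category.
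\end{abstract}

\section{Introduction}

Let $A$ be an algebra over a commutative ring $k$, projective as a $k$-module, with enveloping algebra $A^e$. Its singular Hochschild cohomology consists of the groups
$$\HH^i_{\sg}(A,A)=\Hom_{\DD_{\sg}(A^e)}(A,A[i]),\qquad i\in\Z,$$
where $\DD_{\sg}(A^e)$ is the bounded derived category of bimodules modulo the bounded complexes of projective bimodules. Z.~Wang proved in \cite{Wan1} that $\HH^*_{\sg}(A,A)$ is a Gerstenhaber algebra. Over a field, he later obtained this structure from a $B_\infty$-structure on an explicit complex \cite{Wan2}, which has a left version $C^*_{\sg,L}(A,A)$ and a right version $C^*_{\sg,R}(A,A)$.

B.~Keller proposed that these structures come from the dg singularity category $\Sdg(A)$, the dg quotient of the bounded dg derived category $\DD^b_{\dg}(A)$ by the perfect complexes. For $k$ of finite global dimension, he constructed a morphism of graded algebras
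$$\Phi:\HH^*_{\sg}(A,A)\longrightarrow \HH^*(\Sdg(A))$$
and showed that it is bijective if $\DD^b_{\dg}(A)$ is smooth \cite[Theorems 1.1 and 2.3]{Kel3}. He conjectured that $\Phi$ lifts to the homotopy category $\Ho$ of $B_\infty$-algebras \cite[Conjecture 1.3]{Kel3}.

X.-W.~Chen, H.~Li and Z.~Wang \cite{CLW} found an isomorphism in $\Ho$ between the two complexes for radical square zero quiver algebras and for gentle algebras. Recently C.~Xi and J.~Zhang \cite{XiZh} proved the conjecture for split finite-dimensional algebras over a field. Both proofs go through Leavitt path algebras of finite quivers. Our main result is the whole conjecture. As in \cite{CLW,XiZh} we use left modules, which accounts for the opposite algebra in the statement.

\begin{thm}[=Theorem \ref{thm-keller}]
Let $k$ be a commutative ring and let $A$ be a $k$-algebra, projective over $k$. There is a morphism
$$C^*_{\sg,L}(A^{\op},A^{\op})\longrightarrow C^*(\Sdg(A))$$
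in $\Ho$ which induces $\Phi$ when $k$ has finite global dimension, and which is an isomorphism when $\DD^b_{\dg}(A)$ is smooth.
\end{thm}

If $k$ has infinite global dimension, the two dg categories are formed from complexes of finite projective dimension over $k$. The theorem gives an isomorphism for all finite-dimensional algebras with separable semisimple quotient. It also does so for all finitely generated commutative algebras over a perfect field, and for all algebras module-finite over these (Corollary \ref{cor-examples}).

It is natural to ask what survives without smoothness. The category $\Sdg(A)$ has a model whose morphisms are fractions, filtered by the order of their denominators. We call a Hochschild cochain \emph{bounded} if it raises this filtration by a bounded amount.

\begin{thm}[=Theorem \ref{thm-bounded}]
For every algebra $A$ over a field, $C^*_{\sg,L}(A^{\op},A^{\op})$ is $B_\infty$-quasi-isomorphic to the algebra of bounded Hochschild cochains of this model. The map $\Phi$ is induced by the inclusion of the bounded cochains into all cochains.
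\end{thm}

An example of X.-W.~Chen \cite[Example 1.2]{Kel3} shows that $\Phi$ is not always bijective. Keller asked, after Theorem 1.1 of \cite{Kel3}, whether $\HH^*_{\sg}(A,A)$ is nevertheless always the Hochschild cohomology of \emph{some} dg category. The answer is negative.

\begin{thm}[=Theorem \ref{thm-insep}]
Let $k$ be a field of characteristic $p>0$, let $a\in k\setminus k^p$ and $A=k[x]/(x^p-a)$. No small $k$-linear dg category has Hochschild cohomology isomorphic to $\HH^*_{\sg}(A,A)$ as a graded $k$-algebra.
\end{thm}

Our main tool is the singular Yoneda category of Chen and Wang \cite{ChWa}. We observe that, as a graded category, it is generated by linear maps and one natural isomorphism $\xi$. A singular cochain perturbs $\xi$, and so defines an endofunctor; the Taylor coefficients of this functor are Wang's braces. This is an analogue of Cuntz's correspondence between unitaries and endomorphisms of the algebras $\mathcal O_n$ \cite{Cun}. A $B_\infty$-morphism whose components are braces was already used in \cite{CLW} for Leavitt path algebras.

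In what follows, unadorned $\otimes$ and $\Hom$ are over $k$, gradings are cohomological, $s$ is the suspension, and the Koszul sign rule is in force. The identity map of a graded module $W$ is also written $W$. For a family of endomorphisms $\omega_X$ and $f:X\to Y$ we put $[\omega,f]=\omega_Yf-(-1)^{|\omega||f|}f\omega_X$.

\section{Preliminaries}

All coalgebras will be coaugmented and conilpotent. For a (dg) coalgebra $K$ and a (dg) category $\cC$, let $\cC^K$ be the category with the same objects, with morphisms $\Hom(K,\cC(X,Y))$, and with convolution as composition. The counit gives $\cC\subset\cC^K$. We have $(\cC^{K'})^{K}=\cC^{K\otimes K'}$, so a graded functor $\cC\to\cC^{K'}$ extends by postcomposition to $\cC^K\to\cC^{K\otimes K'}$.

Let $C$ be a dg algebra. A \emph{twisting cochain} is an element $y\in C^K$ of degree $1$ with $y(1)=0$ and $dy+y^2=0$. The bar construction $\B C=T^c(sC)$ has differential with components $sx\mapsto -s\,dx$ and $sx\otimes sx'\mapsto(-1)^{|x|}s(xx')$. Composing with the universal twisting cochain $\tau:sx\mapsto x$ identifies dg coalgebra maps $K\to\B C$ with twisting cochains.

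\begin{defn}[\cite{GeJo}]
A \emph{$B_\infty$-algebra} is a graded module $C$ with a dg bialgebra structure on the tensor coalgebra $T^c(sC)$, with unit $1$. A \emph{$B_\infty$-morphism} is a morphism of these dg bialgebras. It is \emph{strict} if it is induced by a linear map, and it is a \emph{quasi-isomorphism} if its linear part is one. Reversing the product of $T^c(sC)$ defines $C^{\opp}$.

A \emph{brace algebra} is a dg algebra $C$ with a $B_\infty$-structure on $\B C$ whose product has a twisting cochain of the form
$$sx\otimes(sy_1\otimes\cdots\otimes sy_n)\mapsto x\{y_1,\dots,y_n\},\qquad 1\otimes sy\mapsto y,$$
and zero on all other words. Here $x\{\}=x$.
\end{defn}

We define $\Ho$ by inverting the quasi-isomorphisms among strict morphisms. Our results then also hold in the localization of the category of all $B_\infty$-morphisms, used in \cite{CLW,XiZh}.

For a small dg category $\cC$ and a bimodule $M$, the Hochschild complex $C^*(\cC,M)$ is $\Hom(\B\cC,M)$ with differential twisted by the universal twisting cochain $\tau_\cC$. Here $\B\cC$ is spanned by composable words, including one empty word for each object. The complex $C^*(\cC)=C^*(\cC,\cC)$ is a brace algebra: its product is convolution, and its braces insert $s\psi_1,\dots,s\psi_n$, in this order, into the arguments of a cochain. (In \cite{CLW,XiZh} the linear part of the bar differential, and with it the Hochschild differential, has the opposite sign. This gives isomorphic dg bialgebras.)

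We call $\cC$ \emph{locally cofibrant} if its morphism complexes are semi-projective over $k$, which is automatic over a field. Then $C^*(\cC,M)$ computes $\RHom_{\cC^e}(\cC,M)$. The Hochschild complex of a dg category given up to quasi-equivalence, such as $\Sdg(A)$, means that of a locally cofibrant model. It is well defined in $\Ho$ and Morita invariant \cite[Theorem 4.6]{Kel1}.

\begin{lemma}\label{lemma-pair}
Let $\Lambda:\cC\to\cC^K$ be a graded functor, identical on objects, with $\Lambda(f)(1)=f$. Let $a_X\in\cC^K(X,X)$ be elements of degree $1$ with $a_X(1)=0$, such that
$$da+a^2=0,\qquad \Lambda(df)=d\Lambda(f)+[a,\Lambda(f)].$$
\begin{enumerate}
\item For $h\in K$, let $\psi(h)$ be the cochain with components $a(h)$ in arity $0$,
$$sf\mapsto(-1)^{|h|(|f|-1)}(\Lambda(f)-f)(h)$$
in arity $1$, and zero in higher arities. Then $\psi:K\to C^*(\cC)$ is a twisting cochain.
\item If $(\Lambda',a')$ is such a pair over $K'$, the product of the two maps to $\B C^*(\cC)$ is the map attached to $(\Lambda\Lambda',\,a+\Lambda(a'))$, under the symmetry $K\otimes K'\cong K'\otimes K$.
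\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Hom(K,\Hom(\B\cC,\cC))$ with $\Hom(\B\cC,\cC^K)$. Then $\sigma=\tau_\cC+\psi$ sends the empty word to $a$, sends $sf$ to $\Lambda(f)$, and kills longer words. The twisting equation for $\psi$ is $d\sigma+\sigma^2=0$. On words of length $0$ and $1$ it gives the two displayed identities. On words of length $2$ it gives $\Lambda(fg)=\Lambda(f)\Lambda(g)$, and on longer words it is trivial.

Since $\psi$ has arity at most $1$, the twisting cochain of the product is $\psi'+\psi+\psi\{\psi'\}$. In arity $0$ this is $a'+a+(\Lambda-\id)(a')$. In arity $1$ it is $(\Lambda'-\id)+(\Lambda-\id)+(\Lambda-\id)(\Lambda'-\id)=\Lambda\Lambda'-\id$.
\end{proof}

The next lemma passes to a cofibrant model and makes a morphism strict in one step. It uses the triangular dg category of \cite{Kel1}.

\begin{lemma}\label{lemma-strict}
Let $q:\cC'\to\cC$ be a quasi-equivalence with $\cC'$ locally cofibrant, and let $\Psi:B\to C^*(\cC)$ be a $B_\infty$-morphism with linear part $\Psi_1$. There are strict morphisms $B\leftarrow P\to C^*(\cC')$, the first a quasi-isomorphism, which induce on cohomology the same map as
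$$B\xrightarrow{\Psi_1}C^*(\cC)\xrightarrow{q^*}C^*(\cC',\cC)\xleftarrow[\sim]{q_*}C^*(\cC').$$
\end{lemma}

\begin{proof}
Let $\cT$ have $\cC'$ and $\cC$ as disjoint full subcategories, with $\cT(U',U)=\cC(qU',U)$ and $\cT(U,U')=0$ for $U'\in\cC'$, $U\in\cC$. The restrictions $r:C^*(\cT)\to C^*(\cC)$ and $r':C^*(\cT)\to C^*(\cC')$ are strict. As a graded module, $C^*(\cT)=C^*(\cC)\oplus Q$ with $Q=\ker r$.

Up to shift, $Q$ is the cone of $C^*(\cC',\cC')\to C^*(\cC',E)$, where $E(U'',U')$ is the complex of $A_\infty$-morphisms of $\cC$-modules $\cC(qU',-)\to\cC(qU'',-)$. The bar resolution of a representable module is contractible, so $\cC(qU'',qU')\to E(U'',U')$ is a homotopy equivalence. Hence $Q$ is acyclic.

Let $\tilde q:\cT\to\cC$ be the dg functor given by $q$ and the identity. The same argument shows that the restriction $C^*(\cT,\cC)\to C^*(\cC)$ is a quasi-isomorphism, and it has the section $\tilde q^*$. So $\tilde q_*=\tilde q^*r$ on cohomology. Restricting to $\cC'$ gives $q_*r'=q^*r$ on cohomology.

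Put $P=B\oplus Q$. A coalgebra map into a tensor coalgebra is freely determined by its projection to the cogenerators. Thus $T^c(sP)$ is the fibre product of the graded coalgebras $T^c(sB)$ and $T^c(sC^*(\cT))$ over $T^c(sC^*(\cC))$. Give it the coderivation whose components in $sB$ and $sQ$ are those of the two factors. It is then their fibre product as dg coalgebras, and by the universal property it inherits a product making it a dg bialgebra. The maps $P\to B$ and $P\to C^*(\cT)\to C^*(\cC')$ are induced by linear projections, so they are strict. The first is surjective with acyclic kernel $Q$. On cohomology the roof induces $r'r^{-1}\Psi_1=q_*^{-1}q^*\Psi_1$.
\end{proof}

\section{Singular Hochschild cochains and the singular Yoneda category}

Let $\mu$ and $\iota:k\to A$ be the product and the unit of $A$. Put $V=s(A/k1)$, write $V^m=V^{\otimes m}$, and let $\pi:A\to V$ be the projection, of degree $-1$.

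The submodule $k1$ is a direct summand of $A$. Indeed, the ideal $I=\{f(1):f\in\Hom(A,k)\}$ contains all values of all linear forms. A dual basis gives $1=\sum_i f_i(1)a_i$, hence $f(1)=\sum_i f_i(1)f(a_i)$ for every $f$. So $I$ is finitely generated and $I=I^2$. It is therefore generated by an idempotent $\varepsilon(1)$, with $\varepsilon\in\Hom(A,k)$, and $\varepsilon(1)1_A=1_A$. Thus $V$ is projective, and there is $j:V\to A$ of degree $1$ with
$$\pi j=\id,\qquad j\pi=\id-\iota\varepsilon.$$

\begin{defn}
The graded category $\cL$ has as objects the bounded graded $k$-modules, and
$$\cL(X,Y)=\varinjlim_p\ \bigoplus_{m\geq0}\Hom(V^m\otimes X,\,V^p\otimes Y),$$
with transition maps $c\mapsto V\otimes c$. To compose two morphisms, choose representatives which are composable as linear maps. We write $F_p\cL(X,Y)$ for the image of the $p$-th term. Morphisms with $m=p=0$ are called \emph{constants}.
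\end{defn}

Clearly $F_p\circ F_q\subset F_{p+q}$. For $p\geq1$ the $p$-th term embeds in $\cL(X,Y)$. To see this, localize at a prime of $k$, where $V$ becomes free: either $V^p\otimes Y$ vanishes or $V\otimes-$ is faithful.

For each bounded graded module $W$ we have a functor $-\otimes W$ on $\cL$. For $f\in\cL(X,Y)$ and a constant $c:W\to W'$,
\begin{equation}\label{equ-inter}
(f\otimes W')(X\otimes c)=(-1)^{|f||c|}(Y\otimes c)(f\otimes W).
\end{equation}
The same holds in $\cL^K$.

Let $\xi\in\cL(k,V)$ be given by $\id_V$ with $(m,p)=(1,0)$. It is invertible, with inverse given by $\id_V$ with $(m,p)=(0,1)$. Put $\xi_X=\xi\otimes X$, and let $\xi^m_X=\xi_{V^{m-1}\otimes X}\cdots\xi_{V\otimes X}\,\xi_X$. The morphism represented by $c:V^m\otimes X\to V^p\otimes Y$ is
\begin{equation}\label{equ-fraction}
(\xi_Y^p)^{-1}\circ c\circ\xi_X^m,
\end{equation}
where $c$ is now regarded as a constant. So $\cL$ is generated by the constants and the $\xi_X^{\pm1}$.

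\begin{lemma}\label{lemma-univ}
\begin{enumerate}
\item For each invertible $x\in\cL^K(k,V)$ of degree $0$ there is a unique graded functor $\cL\to\cL^K$ which fixes objects and constants and sends $\xi_X$ to $x\otimes X$.
\item For each homogeneous $w\in\cL(k,V)$ there is a unique derivation of $\cL$ of degree $|w|$ which kills constants and sends $\xi_X$ to $w\otimes X$.
\end{enumerate}
These functors and derivations commute with $-\otimes W$.
\end{lemma}

\begin{proof}
Send (\ref{equ-fraction}) to $(x_Y^p)^{-1}c\,x_X^m$, where $x_X^m$ is built from $x$ as $\xi^m_X$ is from $\xi$. By (\ref{equ-inter}) we have $(x\otimes W')^{-1}(V\otimes c)(x\otimes W)=c$ for every constant $c:W\to W'$. So the result is unchanged when $c$ is replaced by $V\otimes c$. Compatibility with composition is clear on composable representatives.

For 2, take $K=k\oplus ke$ with $e$ primitive of degree $|w|$, and let $x(1)=\xi$, $x(e)=w$. If $\lambda$ is the resulting functor, the derivation is $f\mapsto(-1)^{|f||w|}\lambda(f)(e)$. Uniqueness and the last assertion are checked on generators.
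\end{proof}

Put $C=\cL(k,A)$, with the product $y\cup z=\mu(y\otimes A)z$. For a bounded complex of $A$-modules $X$, with action $\rho_X:A\otimes X\to X$, define
$$\chi_X:C\to\cL(X,X),\qquad \chi_X(y)=\rho_X(y\otimes X).$$
By (\ref{equ-inter}), $\chi_X(y\cup z)=\chi_X(y)\chi_X(z)$, and $\chi(y)$ commutes with $A$-linear constants, in particular with $d_X$. For $w\in\cL(k,k)$, the family $\chi_X(\iota w)=w\otimes X$ commutes with all constants. The map $\chi_A$ is injective, because $\chi_A(y)\iota=y$.

Let $\Omega X=V\otimes X$, with differential $V\otimes d_X$ and with the action
$$a\cdot(\pi b\otimes x)=\pi(ab)\otimes x-\pi a\otimes bx.$$
For $\theta\in C^K$ of degree $1$ we have the basic identity
\begin{equation}\label{equ-basic}
\chi_{\Omega X}(\theta)(\pi\theta\otimes X)-(\pi\theta\otimes X)\chi_X(\theta)=-\pi(\theta\cup\theta)\otimes X.
\end{equation}
Indeed, $(\theta\otimes V)\pi=-(A\otimes\pi)(\theta\otimes A)$ by (\ref{equ-inter}). Therefore
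\begin{align*}
\chi_{\Omega X}(\theta)(\pi\theta\otimes X)&=-(\pi\otimes X)(\mu\otimes X-A\otimes\rho_X)(\theta\otimes A\otimes X)(\theta\otimes X)\\
&=-\pi(\theta\cup\theta)\otimes X+(\pi\theta\otimes X)\chi_X(\theta).
\end{align*}

Put $\eta=j\xi\in C^1$, so that $\pi\eta=\xi$. Let $d_0$ be the derivation of Lemma \ref{lemma-univ} with
\begin{equation}\label{equ-d0}
d_0\xi=\pi(\eta\cup\eta).
\end{equation}
Let $\cA$ be the class of bounded complexes of $A$-modules whose terms are projective over $k$. It contains $A$ and is closed under $\Omega$. For $X,Y\in\cA$, $f\in\cL(X,Y)$ and $y\in C$, define
$$df=d_0f+[d_X+\chi_X(\eta),f],\qquad \delta y=d_0y+[\eta,y].$$
These are derivations, and $\chi_X(\delta y)=d\chi_X(y)$.

Let $\Barr$ be the normalized bar resolution of $A$, with the negative of its usual differential. The \emph{Yoneda dg category} $\cY$ has objects $\cA$, morphisms
$$\cY(X,Y)=\Hom_A(\Barr\otimes_AX,Y)=\bigoplus_{m\geq 0}\Hom(V^m\otimes X,Y),$$
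and composition $g\circ f=g(V^{m}\otimes f)$ for $g$ defined on $V^m\otimes Y$.

\begin{lemma}\label{lemma-d}
The natural functor $\cY\to\cL$ commutes with the differentials, and $\xi_X:X\to\Omega X$ is closed. Consequently $d^2=0$, $\delta^2=0$, and neither depends on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $f:V^m\otimes X\to Y$. Expanding the definition gives
$$df=d_Yf-(-1)^{|f|}f(V^m\otimes d_X)+(-1)^{|f|}\partial f,$$
where, suppressing $\pi$ and taking $a_i\in j(V)$,
\begin{multline*}
\partial f(a_0,\dots,a_m,x)=a_0f(a_1,\dots,a_m,x)+\sum_{i=1}^{m}(-1)^if(\dots,a_{i-1}a_i,\dots,x)\\
+(-1)^{m+1}f(a_0,\dots,a_{m-1},a_mx).
\end{multline*}
This is the differential of $\cY$. The equality $d\xi_X=0$ follows from (\ref{equ-inter}), (\ref{equ-d0}), and (\ref{equ-basic}) with $\theta=\eta$. The remaining assertions for $d$ are checked on the generators (\ref{equ-fraction}), and those for $\delta$ follow by applying $\chi_A$.
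\end{proof}

We denote by $\SY$ the dg category with objects $\cA$ and morphisms $(\cL(X,Y),d)$. We have
$$F_p\SY(X,Y)=(\xi_Y^p)^{-1}\cY(X,\Omega^pY),$$
so $\SY$ is the \emph{singular Yoneda dg category} of \cite{ChWa}. For $p\geq1$, the map $\chi_A$ identifies $F_pC$ with the right $A$-linear part of $\cY(A,\Omega^pA)$, which is $\Hom_{A^e}(\Barr,\Omega^pA)$. Therefore $(C,\delta,\cup)$ is the dg algebra $C^*_{\sg,R}(A,A)$ of \cite[Section 8]{CLW}. By \cite[Proposition 3.1]{Wan1} or \cite[Lemma 2.4]{Kel3}, there is an isomorphism
$$H^n(C)\cong\HH^n_{\sg}(A,A).$$
It sends a cocycle $y:\Barr\to\Omega^pA$ to the fraction $(\xi^p)^{-1}y$, where $\xi^p:\Barr\to\Omega^pA$ is the projection.

\section{The $B_\infty$-algebra structure and its action}

Let $y\in C^K$ have degree $1$ and $y(1)=0$. Since $K$ is conilpotent, $\xi+\pi y$ is invertible. Lemma \ref{lemma-univ} gives a functor
$$\lambda_y:\cL\to\cL^K,\qquad \lambda_y(\xi_X)=(\xi+\pi y)\otimes X.$$
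It is natural in $K$. As it fixes constants and commutes with $-\otimes W$, it respects $\cup$ and commutes with $\chi$. Taking $K=\B C$ and $y=\tau$, we define, for any morphism $f$ of $\cL$ and $y_1,\dots,y_n\in C$,
\begin{equation}\label{equ-brace}
f\{y_1,\dots,y_n\}=\lambda_\tau(f)(sy_1\otimes\cdots\otimes sy_n).
\end{equation}
This section is devoted to the following theorem.

\begin{thm}\label{thm-action}
The operations (\ref{equ-brace}) make $C$ a brace algebra. For every small full subcategory $\cS\subset\SY$ there is a $B_\infty$-morphism
$$\Psi:C^{\opp}\longrightarrow C^*(\cS).$$
Its component $\Psi_n(y_1,\dots,y_n)$ is given in arity $1$ by
$$sf\mapsto(-1)^{(|f|-1)(|y_1|+\cdots+|y_n|-n)}f\{y_1,\dots,y_n\}.$$
In arity $0$ it is $\chi(y_1)$ for $n=1$ and zero for $n>1$. It vanishes in higher arities.
\end{thm}

\begin{rem}\label{rem-wang}
The braces on $C$ are Wang's. To expand (\ref{equ-brace}) for $x:V^m\to V^p\otimes A$, substitute in (\ref{equ-fraction})
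\begin{equation}\label{equ-series}
\xi\mapsto\xi+\pi\tau,\qquad \xi^{-1}\mapsto\sum_{r\geq0}(-\xi^{-1}\pi\tau)^r\xi^{-1}.
\end{equation}
Then $x\{y_1,\dots,y_n\}$ is a sum over $0\leq r\leq n$, $1\leq l_1\leq\dots\leq l_r\leq p$ and $1\leq i_1<\dots<i_{n-r}\leq m$, with sign $(-1)^r$. In each term $y_1,\dots,y_r$ are attached to the outputs $l_1,\dots,l_r$ of $x$, counted from the factor $A$. The special outputs of the other $y_i$ are fed into the inputs $i_1,\dots,i_{n-r}$. This is the formula of \cite[Section 5]{Wan2}, in the right-handed form of \cite[Section 8]{CLW}. So the first assertion of the theorem is known over a field; the proof below works over any $k$.
\end{rem}

\begin{prop}\label{prop-key}
If $y\in C^K$ is a twisting cochain, then for every morphism $f$ of $\SY$,
$$\lambda_y(df)=d\lambda_y(f)+[\chi(y),\lambda_y(f)].$$
\end{prop}

\begin{proof}
Extend $d_0$ to $\cL^K$ by including the differential of $K$, and put $\theta=\eta+y$. Then
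$$d^y:=d+[\chi(y),-]=d_0+[d_X+\chi(\theta),-].$$
Both $\lambda_yd$ and $d^y\lambda_y$ are derivations along $\lambda_y$. By (\ref{equ-fraction}), it suffices to compare them on constants and on the morphisms $\xi_X:X\to\Omega X$.

We have $\lambda_y(\eta)=j\pi\theta=\theta-\iota\varepsilon\theta$, and $\chi(\iota\varepsilon\theta)$ commutes with constants. Hence, for a constant $c$,
$$\lambda_y(dc)=[d_X+\chi(\lambda_y\eta),c]=[d_X+\chi(\theta),c]=d^y\lambda_y(c).$$

The equation $\delta y+y\cup y=0$ says that $d_0\theta+\theta\cup\theta=d_0\eta+\eta\cup\eta$. Apply $\pi$, which anticommutes with $d_0$. The right side becomes zero by (\ref{equ-d0}), so $d_0(\pi\theta)=\pi(\theta\cup\theta)$. Since $\lambda_y(\xi_X)=\pi\theta\otimes X$ commutes with the differentials of $X$ and $\Omega X$, identity (\ref{equ-basic}) gives
$$d^y\lambda_y(\xi_X)=\big(d_0(\pi\theta)-\pi(\theta\cup\theta)\big)\otimes X=0=\lambda_y(d\xi_X).\qedhere$$
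\end{proof}

\begin{lemma}\label{lemma-comp}
For twisting cochains $y\in C^K$ and $z\in C^{K'}$, the element
$$y\circ z:=z+\lambda_z(y)\in C^{K\otimes K'}$$
is a twisting cochain, and $\lambda_z\lambda_y=\lambda_{y\circ z}$. The operation $\circ$ is associative, with unit $0$.
\end{lemma}

\begin{proof}
Proposition \ref{prop-key} and the injectivity of $\chi_A$ give $\lambda_z(\delta y)=\delta\lambda_z(y)+[z,\lambda_z(y)]$. Hence
$$\delta(y\circ z)+(y\circ z)^2=(\delta z+z^2)+\lambda_z(\delta y+y^2)=0.$$
Next, $\lambda_z\lambda_y(\xi)=\xi+\pi z+\pi\lambda_z(y)=\xi+\pi(y\circ z)$, so $\lambda_z\lambda_y=\lambda_{y\circ z}$ by Lemma \ref{lemma-univ}. It follows that $(y\circ z)\circ w$ and $y\circ(z\circ w)$ both equal $w+\lambda_w(z)+\lambda_w\lambda_z(y)$. Finally, $\lambda_0$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-action}]
Let $y$ and $z$ be the universal twisting cochains of two copies of $\B C$. Then $y\circ z$ defines a dg coalgebra map $m:\B C\otimes\B C\to\B C$. It is associative and unital by Lemma \ref{lemma-comp}, and it is the product defined by the braces (\ref{equ-brace}).

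Each $\chi_X$ is a morphism of dg algebras. Together with Proposition \ref{prop-key}, this shows that $(\lambda_\tau,\chi(\tau))$ satisfies the hypotheses of Lemma \ref{lemma-pair}. We obtain a dg coalgebra map $\Psi:\B C\to\B C^*(\cS)$ with the stated components. By naturality in $K$, the composite $\Psi m$ is attached to the pair
$$\big(\lambda_{y\circ z},\ \chi(y\circ z)\big)=\big(\lambda_z\lambda_y,\ \chi(z)+\lambda_z(\chi(y))\big).$$
Part 2 of Lemma \ref{lemma-pair} now gives $\Psi(hh')=(-1)^{|h||h'|}\Psi(h')\Psi(h)$.
\end{proof}

\section{Keller's conjecture}

Let $\DD^b_{\dg}(A)$ be the dg category of right bounded complexes of finitely generated projective $A$-modules which have bounded cohomology and finite projective dimension over $k$. The last condition is automatic if $k$ has finite global dimension, and then this is the category used in \cite[Section 2]{Kel3}. If moreover $A$ is left noetherian, it enhances the bounded derived category of finitely generated modules. Let $\Sdg(A)$ be its dg quotient by the bounded complexes. Recall that a dg category is \emph{smooth} if the diagonal bimodule of a locally cofibrant model is perfect.

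\begin{thm}\label{thm-keller}
Let $A$ be an algebra over a commutative ring $k$, projective over $k$. The morphism $\Psi$ yields a morphism
$$C^*_{\sg,L}(A^{\op},A^{\op})\longrightarrow C^*(\Sdg(A))$$
in $\Ho$. It is an isomorphism if $\DD^b_{\dg}(A)$ is smooth. If $k$ has finite global dimension, it induces Keller's map $\Phi$.
\end{thm}

For a set $\cX\subset\cA$, let $\cY_\cX\subset\cY$ and $\cS_\cX\subset\SY$ be the full subcategories on $\cX$. By truncation, each object of $\DD^b_{\dg}(A)$ is quasi-isomorphic to an object of $\cA$. Choose a set $\cX_0\subset\cA$ of such representatives, one for each isomorphism class, with $A\in\cX_0$. The following lemma is proved in \cite{ChWa} over a semisimple base. We recall the argument.

\begin{lemma}\label{lemma-model}
The dg functor $\cY_{\cX_0}\to\cS_{\cX_0}$ is a model for the quotient functor $\DD^b_{\dg}(A)\to\Sdg(A)$.
\end{lemma}

\begin{proof}
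For $X\in\cA$, the complex $\Barr\otimes_AX$ is a projective resolution of $X$. The assignment $f\mapsto\sum_nA\otimes V^n\otimes f$ makes $X\mapsto\Barr\otimes_AX$ a dg functor on $\cY$. On morphisms it is a section of the quasi-isomorphism induced by $\Barr\otimes_AY\to Y$. So $\cY_{\cX_0}$ is quasi-equivalent to $\DD^b_{\dg}(A)$.

In the derived category, $\xi_Y^p$ is the projection onto $\Barr_{\geq p}\otimes_AY\simeq\Omega^pY$. Its cone is therefore a bounded complex of projectives. Conversely, a given bounded complex of projectives has no nonzero morphism to $\Omega^pY$ for large $p$, for degree reasons. Hence
$$H^n\SY(X,Y)=\varinjlim_p\Hom_{\DD(A)}(X,\Omega^pY[n])$$
is the group of morphisms $X\to Y[n]$ in the bounded derived category of all modules modulo the bounded complexes of projectives. For $X\in\cX_0$, any morphism from $X$ to a bounded complex of projectives factors through a perfect complex, cf.\ \cite[Lemma 2.2]{Kel3}. So for $X,Y\in\cX_0$ this group is also the group of morphisms in $H^0\DD^b_{\dg}(A)$ modulo perfect complexes. This property characterizes the dg quotient \cite[1.2 and 1.6.2]{Dri}.
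\end{proof}

Let $\cX\subset\cA$ be any set containing $A$. Right multiplications give a quasi-isomorphism $A^{\op}\to\cY(A,A)$. By freely adjoining morphisms, as in \cite[Appendix B]{Dri}, we factor it through a locally cofibrant dg category $\cM$ with object set $\cX$ and a quasi-equivalence $\cM\to\cY_\cX$. Over a field we take $\cM=\cY_\cX$.

Following \cite[2.5]{Kel3}, consider the functor
$$H:\DD(A^e)\to\DD(\cM^e),\qquad H(N)(X,Y)=\RHom_A(X,N\otimes^{\mathbf L}_AY).$$
It is the left Kan extension along $A^{\op}\to\cM$ in the variable $Y$, followed by the right Kan extension in the variable $X$. So $H$ is fully faithful, and restriction to $(A,A)$ is a left inverse. Its essential image consists of the bimodules $M$ for which the canonical maps
\begin{equation}\label{equ-kan}
M(A,A)\otimes_A^{\mathbf L}\cM(A,Y)\to M(A,Y),\qquad M(X,Y)\to\RHom_A(\cM(A,X),M(A,Y))
\end{equation}
are invertible.

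If $y\in F_pC$ and $f$ comes from $\cY$, then $\chi(y)$ and $f\{y\}$ lie in $F_p$. So restricting $\Psi_1(y)$ to $\cM$ defines chain maps
$$\alpha_p:F_pC\longrightarrow C^*(\cM,F_p\cS_\cX).$$

\begin{lemma}\label{lemma-alpha}
For $p\geq1$, the bimodule map $\cM\to F_p\cS_\cX$ is identified with $H(\xi^p):H(A)\to H(\Omega^pA)$. The map $\alpha_p$ is a quasi-isomorphism, and on cohomology it is the map given by $H$.
\end{lemma}

\begin{proof}
We have $F_p\cS_\cX(X,Y)=\cY(X,\Omega^pY)$. For $Z\in\cA$, the inclusion of the $A$-linear constants is a quasi-isomorphism $Z\to\cY(A,Z)$. For a constant $g$ we have $\xi^pg(\xi^p)^{-1}=V^p\otimes g$. Therefore, for $M=F_p\cS_\cX$, the two maps (\ref{equ-kan}) become
$$\Omega^pA\otimes^{\mathbf L}_AY\to\Omega^pY,\qquad \cY(X,\Omega^pY)\to\RHom_A(X,\Omega^pY).$$
Both are invertible, the first because $\Omega^pA$ is projective as a right module. The same holds for the diagonal bimodule. So both bimodules lie in the image of $H$. The map between them restricts to $\xi^p$ at $(A,A)$, which proves the first assertion.

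It also follows that the restriction
$$H^nC^*(\cM,F_p\cS_\cX)\to\Hom_{\DD(A^e)}(A,\Omega^pA[n])$$
is bijective, with inverse $H$. Let $y:\Barr\to\Omega^pA$ be a cocycle. Since $c\{y\}=0$ for constants $c$, the restriction of $\alpha_p(y)$ to $A^{\op}$ is the cochain $\chi_A(y)$, of arity $0$. It represents the bimodule map $A\to\Hom_A(\Barr,\Omega^pA)$ adjoint to $y$. Thus the restriction of $\alpha_p(y)$ is the class of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-keller}]
Take $\cX=\cX_0$ and write $\cS=\cS_{\cX_0}$. Factor $\cM\to\cS$ as
$$\cM\xrightarrow{\ \ell\ }\cS'\xrightarrow{\ q\ }\cS,$$
with $\cS'$ locally cofibrant and $q$ a quasi-equivalence. By Lemma \ref{lemma-model}, $\cS'$ is a model of $\Sdg(A)$ and $\ell$ is a dg quotient functor.

\emph{The morphism.} The complex $C^*_{\sg,L}(A^{\op},A^{\op})$ is the mirror image of $C$. Reversing tensor words identifies its dg bialgebra with $\B C$ equipped with the opposite coproduct. The antipode of $\B C$, which exists by conilpotency, identifies this in turn with $\B C$ equipped with the opposite product. This is the $B_\infty$-isomorphism
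\begin{equation}\label{equ-mirror}
C^*_{\sg,L}(A^{\op},A^{\op})\cong C^{\opp}
\end{equation}
of \cite[Theorem 5.10 and Proposition 8.10]{CLW}, whose construction does not need $k$ to be a field. Its linear part is the reversal, which induces the usual identification of $\HH^*_{\sg}(A^{\op},A^{\op})$ with $\HH^*_{\sg}(A,A)$. Compose (\ref{equ-mirror}) with $\Psi$ and apply Lemma \ref{lemma-strict}. We obtain a morphism to $C^*(\cS')$ in $\Ho$, which induces $q_*^{-1}q^*\Psi_1$ on $H^*(C)$.

\emph{Invertibility.} Consider the maps
$$C\xrightarrow{\ \alpha\ }\varinjlim_pC^*(\cM,F_p\cS)\xrightarrow{\ \beta\ }C^*(\cM,\cS)\xleftarrow{\ \gamma\ }C^*(\cS',\cS),$$
where $\alpha=\varinjlim\alpha_p$ and $\gamma$ is restriction along $\ell$. By construction $\beta\alpha=\gamma q^*\Psi_1$. The map $\alpha$ is a quasi-isomorphism by Lemma \ref{lemma-alpha}.

Let $\ell_!:\DD(\cM^e)\to\DD(\cS'^e)$ be the induction functor. Because $\ell$ is a dg quotient functor, the canonical map $\ell_!\cM\to\cS'$ of bimodules is invertible \cite[Proposition 3.10(a)]{Kel2}. By adjunction, $\gamma$ is a quasi-isomorphism.

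If $\cM$ is smooth, then $\RHom_{\cM^e}(\cM,-)$ commutes with the union $\cS=\bigcup_pF_p\cS$. In that case $\beta$ is a quasi-isomorphism, and so is $q_*^{-1}q^*\Psi_1$.

\emph{Comparison with $\Phi$.} Suppose that $k$ has finite global dimension. By its definition in \cite[2.5]{Kel3}, $\Phi$ sends the fraction $(\xi^p)^{-1}y$ to $\ell_!H(\xi^p)^{-1}\circ\ell_!H(y)$, with $\ell_!\cM$ identified with $\cS'$ by the canonical map. Let $v:\ell_!F_p\cS\to\cS'$ be adjoint to the inclusion $F_p\cS\subset\cS\simeq\cS'$. By Lemma \ref{lemma-alpha}, $v\circ\ell_!H(\xi^p)$ is adjoint to $\cM\to\cS'$, so it is that canonical map. Hence $\Phi((\xi^p)^{-1}y)=v\circ\ell_!H(y)$. Its adjoint is $H(y)$ followed by the inclusion, which is $\beta\alpha(y)$ by Lemma \ref{lemma-alpha}. This proves $\gamma q_*\Phi=\beta\alpha$, and therefore $\Phi=q_*^{-1}q^*\Psi_1$ on cohomology.
\end{proof}

\begin{cor}\label{cor-examples}
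Let $k$ be a field. Suppose either that $A$ is finite-dimensional with $A/\rad A$ separable, or that $k$ is perfect and $A$ is a finite module over its center, the center being a finitely generated $k$-algebra. Then $\Phi$ lifts to an isomorphism in $\Ho$. In particular, it is an isomorphism of Gerstenhaber algebras
$$\HH^*_{\sg}(A^{\op},A^{\op})\cong\HH^*(\Sdg(A)).$$
Any two such algebras with Morita equivalent dg singularity categories have singular Hochschild complexes which are isomorphic in $\Ho$.
\end{cor}

\begin{proof}
In both cases $\DD^b_{\dg}(A)$ is smooth \cite[Theorems A and B]{ELS}. The last assertion follows from the Morita invariance of the Hochschild complex \cite{Kel1}.
\end{proof}

\section{Bounded Hochschild cochains}

In this section $k$ is a field and $A$ is arbitrary. Let $\cX\subset\cA$ be a set containing $A$ and closed under $\Omega$, and put $\cS=\cS_\cX$. The main example is the closure of $\cX_0$ under $\Omega$. For this choice $\cS$ is still a model of $\Sdg(A)$, since $\xi_X:X\to\Omega X$ is a closed isomorphism.

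Let $C_p\subset C^*(\cS)$ consist of the cochains $\varphi$ such that
$$\varphi(sF_{q_1}\otimes\cdots\otimes sF_{q_n})\subset F_{p+q_1+\cdots+q_n}\quad\text{for all } n\geq 0 \text{ and } q_1,\dots,q_n\geq0.$$
The differential preserves $C_p$, while cup products and braces add the indices. So the \emph{bounded cochains} $C^*_b(\cS)=\bigcup_pC_p$ form a brace subalgebra.

\begin{thm}\label{thm-bounded}
The morphism $\Psi$ takes values in $C_b^*(\cS)$, and
$$C^*_{\sg,L}(A^{\op},A^{\op})\cong C^{\opp}\xrightarrow{\ \Psi\ }C_b^*(\cS)$$
is a $B_\infty$-quasi-isomorphism. If $\cX$ is the closure of $\cX_0$ under $\Omega$, then $\Phi$ is induced by the inclusion $C^*_b(\cS)\subset C^*(\cS)$.
\end{thm}

If $V=0$, all these complexes vanish. We assume $V\neq0$, so that $F_0\cS=\cY_\cX$, and we write $\cY$ for $\cY_\cX$.

\begin{prop}\label{prop-rees}
The restriction map $C^*_b(\cS)\to\varinjlim_pC^*(\cY,F_p\cS)$ is a quasi-isomorphism.
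\end{prop}

\begin{proof}
Form the Rees category $\cR=\bigoplus_{p\geq0}F_p\cS\,t^p$ over $k[t]$, where $t$ has degree $0$ and weight $1$. Its morphism complexes are semi-projective over $k[t]$: the submodules generated in weights $\leq p$ filter them, with quotients $(F_p/F_{p-1})\otimes k[t]$. We work with weight-graded $\cR$-bimodules over $k[t]$.

Let $P$ be the two-sided bar resolution of $\cR$ over $k[t]$. Let $P'\subset P$ be the part whose bar entries lie in $\cY[t]$. Both are semi-projective bimodules. In weight $p$, the map
$$\Hom_{\cR^e}(P,\cR)\to\Hom_{\cR^e}(P',\cR)$$
is the restriction $C_p\to C^*(\cY,F_p\cS)$, and multiplication by $t$ gives the transition maps. So it suffices to show that $t$ acts as zero on the cone of $P'\to P$ in the derived category of bimodules.

Let $Q=\cR\otimes_\cY\Barr(\cY)\otimes_\cY\cR$, where $\Barr(\cY)$ is the two-sided bar resolution over $k$. Let $t_1$ and $t_2$ be the actions of $t$ on the two outer factors. Then $t_1-t_2$ is injective on $Q$, with cokernel $P'$.

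The $\cY$-module $F_a\cS(-,Z)$ is represented by $\Omega^aZ\in\cX$. This has two consequences. First, $Q\to Q_0:=\cR\otimes_\cY\cR$ is a quasi-isomorphism. Second, composition gives isomorphisms
$$F_a\cS(-,Z)\otimes_\cY F_b\cS(X,-)\cong F_b\cS(X,\Omega^aZ)\cong F_{a+b}\cS(X,Z).$$
Thus the weight $n$ part of $Q_0$ consists of the homogeneous polynomials of degree $n$ in $t_1,t_2$ with coefficients in $F_n\cS$. In particular $t_1-t_2$ is injective on $Q_0$, and $P'$ is quasi-isomorphic to $Q_0/(t_1-t_2)Q_0$.

The map from this quotient to $\cR$ sets $t_1=t_2=t$, and it is surjective. Let $J$ be its kernel, so that the cone of $P'\to P$ is isomorphic to $J[1]$. An element of $J$ of weight $n$ is represented by $g=(t_1-t_2)g'$, where $g'$ is homogeneous of degree $n-1$ with coefficients in $F_n\cS$. The polynomial $g'$ need not belong to $Q_0$, but $t_1g'$ does. Hence $t_1g\in(t_1-t_2)Q_0$, that is, $tJ=0$.
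\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounded}]
Let $f\in F_q\cS$ and $y_i\in F_{p_i}C$. We have $\xi\in F_0$ and $\xi^{-1}\in F_1$, so (\ref{equ-series}) shows that
$$f\{y_1,\dots,y_n\}\in F_{q+(p_1+1)+\cdots+(p_n+1)}\cS.$$
Also $\chi(y_1)\in F_{p_1}\cS$. Thus every component of $\Psi$ takes bounded values. The composite of $\Psi_1$ with the restriction map of Proposition \ref{prop-rees} is $\varinjlim\alpha_p$, which is a quasi-isomorphism by Lemma \ref{lemma-alpha}. Hence $\Psi_1:C\to C^*_b(\cS)$ is a quasi-isomorphism.

For the last assertion, $\Psi$ commutes with restriction along the quasi-equivalence $\cS_{\cX_0}\subset\cS$, and Theorem \ref{thm-keller} applies.
\end{proof}

\section{Special case: inseparable field extensions}

The filtration in Theorem \ref{thm-bounded} cannot be dispensed with, even if one allows a different dg category.

\begin{thm}\label{thm-insep}
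Let $k$ be a field of characteristic $p>0$, let $a\in k\setminus k^p$, and let $A=k[x]/(x^p-a)$. There is no small $k$-linear dg category $\cC$ with $\HH^*(\cC)\cong\HH^*_{\sg}(A,A)$ as graded $k$-algebras.
\end{thm}

The obstruction is the Kodaira--Spencer class of a derivation of the ground field. Such classes are familiar from the study of Fukaya categories; see for example \cite{PeSh}.

\begin{prop}\label{prop-ks}
Let $k$ and $a$ be as above, and let $\cC$ be a small $k$-linear dg category with $\HH^*(\cC)\neq0$. If $a$ is a $p$-th power in $\HH^0(\cC)$, then $\HH^2(\cC)$ contains a nonzero element which is not invertible in $\HH^*(\cC)$.
\end{prop}

\begin{proof}
Some object $X$ has $H^*\cC(X,X)\neq0$, for otherwise all morphism complexes would be acyclic and $\HH^*(\cC)$ would vanish. Let $\widetilde C$ be the Hochschild complex of $\cC$ regarded as an $\mathbb F_p$-linear dg category. It contains $C^*(\cC)$ as the subalgebra of $k$-multilinear cochains. Taking the arity $0$ component at $X$ gives a unital ring homomorphism $H^*(\widetilde C)\to H^*\cC(X,X)$. In particular $1\neq0$ in $H^*(\widetilde C)$.

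Since $a\notin k^p$, there is a derivation $D$ of $k$ with $Da=1$. Choose homogeneous bases of the morphism complexes of $\cC$, and let $\nabla$ apply $D$ to the coordinates. Then
$$\nabla(cf)=D(c)f+c\nabla(f)\qquad(c\in k).$$
Regard $\nabla$ as an element of $\widetilde C^1$ of arity $1$, and put $\kappa=\delta\nabla$. Up to sign, its only components are
$$f\mapsto d\nabla f-\nabla df,\qquad (f,g)\mapsto\nabla(fg)-\nabla(f)g-f\nabla(g).$$
Both are $k$-multilinear, so $\kappa$ is a cocycle in $C^2(\cC)$. It has no component of arity $0$. Its class therefore maps to zero in $H^*\cC(X,X)$ and is not invertible.

Suppose that $\kappa=\delta\psi$ with $\psi\in C^1(\cC)$. Then $\varphi=\nabla-\psi$ is a cocycle in $\widetilde C^1$, and the Gerstenhaber bracket $[\varphi,-]$ is a derivation of the commutative ring $H^0(\widetilde C)$. It kills $1$ and all $p$-th powers, hence also $a$. On the other hand, view $1$ and $a$ as cochains of arity $0$. Since $\psi$ is $k$-multilinear and $\nabla(a\id)=\id+a\nabla(\id)$, we have
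$$[\varphi,a]=\varphi\{a\}=1+a\cup\varphi\{1\}=1+a\cup[\varphi,1].$$
So $1=0$ in $H^0(\widetilde C)$, a contradiction. Hence the class of $\kappa$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-insep}]
The algebra $A$ is a field. With $z=x\otimes1-1\otimes x$, we have $A^e=A[z]/(z^p)$ and $A=A^e/(z)$. The algebra $A^e$ is self-injective, and $A$ has the $2$-periodic complete resolution with terms $A^e$ and differentials $z$ and $z^{p-1}$. Applying $\Hom_{A^e}(-,A)$ gives zero differentials. Thus
$$\HH^0_{\sg}(A,A)=A,\qquad \HH^2_{\sg}(A,A)=A\,u,$$
where the periodicity class $u$ is invertible. So $a=x^p$ in degree $0$, and every nonzero element of degree $2$ is invertible. Proposition \ref{prop-ks} excludes this for $\HH^*(\cC)$.
\end{proof}

Combining Theorem \ref{thm-insep} with Corollary \ref{cor-examples}, we get the following.

\begin{cor}
A field $k$ is perfect if and only if, for every finite-dimensional $k$-algebra $A$, the graded $k$-algebra $\HH^*_{\sg}(A,A)$ is the Hochschild cohomology of some small $k$-linear dg category.
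\end{cor}

\end{document}
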